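\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}

\title[An exclusion principle for hard-core bosons]{An exclusion principle for hard-core bosons and energy bounds for arbitrary hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the natural occupation numbers of $N$ hard-core bosons satisfy $\sum_j\sqrt{\lambda_j}\ge N$, for every state on every finite lattice. The exponent and the constant are optimal, and up to universal constants this is the only restriction on the occupation numbers. It implies a Lieb-Thirring type inequality for Bose-Hubbard systems with an arbitrary one-body operator, which is asymptotically sharp at low density even when the hopping is frustrated.
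\end{abstract}

\maketitle

\section{Introduction}

Pauli's principle can be read off from the one-body density matrix $\gamma$ of a quantum state. The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $\gamma$, called the natural occupation numbers, add up to the particle number $N$, and for fermions they obey
\begin{equation}\label{eq:Pauli}
\lambda_j\le1\quad\text{for all }j.
\end{equation}
Coleman \cite{Col} showed that mixed fermionic states are subject to no other condition. The bound \eqref{eq:Pauli} is also the only property of fermions needed for the kinetic energy inequality of Lieb and Thirring \cite{LT}. Bosons obey no such condition, since all of them may occupy one orbital.

Hard-core bosons are an intermediate case. Their wave functions are symmetric, but no site of the underlying lattice holds more than one particle; equivalently, they form a system of spins $1/2$. It is an open problem to describe their one-body density matrices, see \cite[Sec.~3.1.3]{MSGLS}. A complete description would involve the eigenvectors of $\gamma$ and would determine the ground state energy of every hard-core hopping model, which is a computationally hard task \cite{CGW}. We are concerned with the spectral part of the problem: \emph{what replaces \eqref{eq:Pauli} for hard-core bosons?}

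The known answer is the bound of Tennie, Vedral and Schilling \cite{TVS},
\begin{equation}\label{eq:TVS}
\lambda_1\le\frac{N(m-N+1)}{m},
\end{equation}
where $m$ is the number of sites. Equality holds for the Dicke state, in which all $N$-particle configurations have the same amplitude. As $m\to\infty$, however, \eqref{eq:TVS} reduces to the trivial bound $\lambda_1\le N$. A useful exclusion principle that does not depend on the lattice size must therefore involve the small eigenvalues.

There is much evidence that such a principle should exist. Impenetrable bosons on a line have the same energies as free fermions \cite{Gir}. In three dimensions the energy cost of a hard core was bounded from below by Dyson \cite{Dys}, and with the correct constant by Lieb and Yngvason \cite{LY}. Lieb-Thirring inequalities were obtained for repulsive bosons by Lundholm, Portmann and Solovej \cite{LPS}, and for wave functions vanishing on the diagonal by Larson, Lundholm and Nam \cite{LLN}. Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{MNW} recently found the energy of the dilute Bose-Hubbard gas on three-dimensional Bravais lattices with positive hopping amplitudes. Each of these results uses special features of the kinetic energy, such as a local Poincar\'e inequality or the sign of the hopping. In contrast, \eqref{eq:Pauli} applies to every one-body operator at once.

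\medskip
We obtain three kinds of results.
\smallskip

$\bullet$ Every state of $N$ hard-core bosons satisfies
\begin{equation}\label{eq:main}
\sum_j\sqrt{\lambda_j}\ \ge\ N .
\end{equation}
The exponent and the constant are both optimal. There are also versions of \eqref{eq:main} for bosons without a hard core and for the continuum.
\smallskip

$\bullet$ Conversely, every finite sequence with $\sum_j\sqrt{\lambda_j}\ge\sum_j\lambda_j$ is the sequence of occupation numbers of a hard-core state, up to universal factors in size and multiplicity. In this sense \eqref{eq:main} is the complete replacement for \eqref{eq:Pauli}.
\smallskip

$\bullet$ We deduce a lower bound on the energy in terms of the density and the diagonal of the one-body Green function. It holds for any one-body operator and has no error term. It gives the low-density energy of the Bose-Hubbard gas without a sign condition on the hopping. It also shows that, in spectral dimension below two, hard-core bosons have at least a fixed fraction of the energy of free fermions.

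\medskip
Precise statements follow in Section~\ref{sec:results}, where we also indicate where each of them is proved.

\section{Main results}\label{sec:results}

\subsection{Exclusion principle}

Let $X$ be a finite set. On the bosonic Fock space over $\ell^2(X)$ we have the annihilation operators $b_x$, the occupation operators $n_x=b_x^*b_x$ and the number operator $\cN=\sum_xn_x$. A \emph{state} is a density operator with $\langle\cN^2\rangle<\infty$. We put
\[
\gamma(x,y):=\langle b_y^*b_x\rangle,\qquad
\rho(x):=\langle n_x\rangle,\qquad
g(x):=\langle n_x(n_x-1)\rangle .
\]
The state is \emph{hard-core} if $g\equiv0$. A function on $X$ is identified with the corresponding multiplication operator.

\begin{theorem}[Exclusion principle]\label{thm:excl}
For every state and every $t:X\to[0,\infty)$,
\begin{equation}\label{eq:excl}
\Tr\sqrt{t\gamma t}+\sum_{x\in X}t(x)\sqrt{g(x)}\ \ge\ \sum_{x\in X}t(x)\rho(x).
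\end{equation}
In particular, every hard-core state satisfies $\Tr\sqrt\gamma\ge\Tr\gamma$.
\end{theorem}

Fermions satisfy $\Tr\sqrt\gamma\ge\Tr\gamma$ because of \eqref{eq:Pauli}. The theorem says that this consequence of Pauli's principle survives when anti-symmetry is replaced by a hard core. For $N=2$, the inequality \eqref{eq:main} can be deduced from Thompson's relations between the singular values and the diagonal of a complex symmetric matrix \cite{Tho}. We have not found it in the literature for $N\ge3$.

\begin{remark}[Optimality]
Equality holds in \eqref{eq:main} when the particles occupy $N$ orbitals with disjoint supports. There is also asymptotic equality in the opposite situation of an almost complete condensate. Indeed, the Dicke state has
\[
\lambda_1=\frac{N(m-N+1)}m,\qquad\lambda_2=\dots=\lambda_m=\frac{N(N-1)}{m(m-1)},
\]
so that $\sum_j\sqrt{\lambda_j}\to\sqrt N+\sqrt{N(N-1)}$ as $m\to\infty$. For $p>1/2$ the same state gives $\sum_j\lambda_j^p\to N^p$. Hence no bound $\sum_j\lambda_j^p\ge cN$ with a universal $c>0$ can hold for $1/2<p<1$.
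\end{remark}

\begin{remark}[Tails]
By the Cauchy-Schwarz inequality, $\sum_{j\le k}\sqrt{\lambda_j}\le\sqrt{kN}$. Therefore \eqref{eq:main} gives
\begin{equation}\label{eq:tail}
\sum_{j>k}\sqrt{\lambda_j}\ \ge\ N-\sqrt{kN}\ \ge\ \frac{N-k}2,\qquad0\le k\le N.
\end{equation}
For comparison, \eqref{eq:Pauli} is equivalent to $\sum_{j>k}\lambda_j\ge N-k$ for all $k$. We do not know whether the left side of \eqref{eq:tail} is always at least $N-k$.
\end{remark}

Since the size of $X$ does not appear in \eqref{eq:excl}, we can pass to the continuum.

\begin{theorem}[Exclusion principle in $\R^d$]\label{thm:cont}
Let $d\ge1$ and $N\ge2$. Let $\Psi\in C_c((\R^d)^N)$ be symmetric and $L^2$-normalized, with one-body density matrix $\gamma$ of trace $N$ and pair density
\[
\rho^{(2)}(x,y):=N(N-1)\int|\Psi(x,y,x_3,\dots,x_N)|^2\,dx_3\cdots dx_N .
\]
Then
\[
\Tr\sqrt\gamma+\int_{\R^d}\sqrt{\rho^{(2)}(x,x)}\,dx\ \ge\ N .
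\]
In particular, \eqref{eq:main} holds if $\Psi$ vanishes whenever two particles meet.
\end{theorem}

Theorems \ref{thm:excl} and \ref{thm:cont} are proved in Section~\ref{sec:excl}. The main step is an induction on the number of sites. At each step the hard core produces a zero block in a $2\times2$ block matrix, and this zero block increases the trace norm by exactly the required amount.

\subsection{A converse}

In the next statement, finite sequences are extended by zeros.

\begin{theorem}[No further restrictions]\label{thm:conv}
Let $\lambda_1\ge\dots\ge\lambda_n>0$ satisfy $\sum_j\sqrt{\lambda_j}\ge\sum_j\lambda_j$. Then there is a hard-core state on at most $2n$ sites, commuting with $\cN$, whose occupation numbers $\mu_1\ge\mu_2\ge\dots$ satisfy
\begin{equation}\label{eq:conv}
\mu_{2j-1}\le\lambda_j\le64\,\mu_j\qquad\text{for all }j\ge1 .
\end{equation}
\end{theorem}

In the other direction, suppose that \eqref{eq:conv} holds for some hard-core state. Then Theorem~\ref{thm:excl} gives
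\[
\sum_j\sqrt{\lambda_j}\ge\frac12\sum_j\sqrt{\mu_j}\ge\frac12\sum_j\mu_j\ge\frac1{128}\sum_j\lambda_j .
\]
Thus the two theorems characterize the possible occupation numbers up to universal constants. The state constructed in Section~\ref{sec:conv} is mixed and has a fluctuating particle number. We do not determine the exact set of spectra for prescribed $N$ and $m$.

\subsection{Energy inequalities}

Given a self-adjoint operator $h$ on $\ell^2(X)$ and $U:X\to(0,\infty]$, consider the Bose-Hubbard energy
\[
\mathcal E:=\Tr(h\gamma)+\frac12\sum_{x\in X}U(x)g(x).
\]
At sites with $U(x)=\infty$ we require $g(x)=0$ and omit the corresponding term.

\begin{theorem}[Lieb-Thirring type inequality]\label{thm:LT}
If $h$ is positive definite, then every state satisfies
\begin{equation}\label{eq:LT}
\mathcal E\ \ge\ \sum_{x\in X}\frac{\rho(x)^2}{h^{-1}(x,x)+2/U(x)} .
\end{equation}
\end{theorem}

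The matrix elements of $h$ may have any signs or phases and any range. Magnetic fields, frustration and disorder are therefore allowed. Any other self-adjoint $h$ can be treated by adding a potential $W$ with $h+W>0$ and then subtracting $\sum_xW(x)\rho(x)$.

Our first application shows that \eqref{eq:LT} is asymptotically sharp. Let $X=(\Z/L\Z)^d$, let $U$ be constant, and let $h$ be the Fourier multiplier with a continuous symbol $\eps\ge0$ on $(\R/2\pi\Z)^d$. After a choice of basis this covers every Bravais lattice. Define
\[
e_L(\bar\rho):=\inf\big\{L^{-d}\mathcal E:\ \langle\cN\rangle=\bar\rho L^d\big\},
\qquad
G:=\int\frac1{\eps(k)}\,\frac{dk}{(2\pi)^d}\in(0,\infty].
\]

\begin{theorem}[Dilute gas with arbitrary hopping]\label{thm:dilute}
For all $U\in(0,\infty]$ and all $\bar\rho>0$ (with $\bar\rho\le1$ if $U=\infty$),
\begin{equation}\label{eq:lower}
\liminf_{L\to\infty}e_L(\bar\rho)\ \ge\ \frac{\bar\rho^{\,2}}{G+2/U}.
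\end{equation}
If moreover $U<\infty$, $\eps(k)=\eps(-k)$ and $\eps(0)=0$, then
\begin{equation}\label{eq:limit}
\lim_{\bar\rho\to0}\ \limsup_{L\to\infty}\frac{e_L(\bar\rho)}{\bar\rho^{\,2}}=\frac1{G+2/U}.
\end{equation}
\end{theorem}

\begin{remark}
For positive hopping in $d=3$, the asymptotics \eqref{eq:limit} is the result of \cite{MNW}. Here the hopping amplitudes may change sign, and $\eps$ may have degenerate or additional minima. The lower bound \eqref{eq:lower} holds at every density, and it applies in particular to states with a fixed particle number.
\end{remark}

Our second application compares hard-core bosons with fermions. Let $h\ge0$ have eigenvalues $\eps_1\le\eps_2\le\dots$, and let $E^{\rm B}_N$ and $E^{\rm F}_N=\sum_{j\le N}\eps_j$ be the lowest values of $\Tr(h\gamma)$ for $N\le|X|$ hard-core bosons and fermions, respectively. Nie, Katsura and Oshikawa \cite{NKO} proved that $E_N^{\rm B}\le E_N^{\rm F}$ if $h(x,y)\le0$ for all $x\ne y$. The following bound goes in the opposite direction and needs no sign condition.

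\begin{theorem}[Comparison with fermions]\label{thm:fermi}
If $0\le k<N$ and $\eps_{k+1}>0$, then
\begin{equation}\label{eq:fermi}
E^{\rm B}_N\ \ge\ \frac{(N-\sqrt{kN})^2}{\sum_{j>k}\eps_j^{-1}} .
\end{equation}
In particular, suppose that $\kappa(j-1)^\alpha\le\eps_j\le K\kappa(j-1)^\alpha$ for all $j$, with $\kappa,K>0$ and $\alpha>1$. Then $E^{\rm B}_N\ge c_\alpha K^{-1}E^{\rm F}_N$ for all $N$, where $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}

The condition $\alpha>1$ means that the spectral dimension $2/\alpha$ is less than two, as it is on the Sierpi\'nski gasket \cite{FS}. For the Laplacian of any graph whose eigenvalues grow in this way, $E_N^{\rm B}$ and $E_N^{\rm F}$ are therefore comparable. No information on the geometry of the graph is needed.

Theorems \ref{thm:LT}--\ref{thm:fermi} are proved in Section~\ref{sec:energy}, except for the upper bound in \eqref{eq:limit}, which is given in Appendix~\ref{app:upper}.

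\section{Exclusion principle}\label{sec:excl}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert-Schmidt norm.

\subsection{Triangular block matrices}

The following lemma is a trace norm case of the norm compression inequalities studied by King \cite{Kin} and Audenaert \cite{Aud}. We give a direct proof.

\begin{lemma}[Triangular compression]\label{lem:block}
For rectangular matrices $A,B,C$ of compatible sizes,
\[
\left\|\begin{pmatrix}A&B\\0&C\end{pmatrix}\right\|_1^2\ \ge\ \big(\|A\|_1+\|C\|_1\big)^2+\|B\|_1^2 .
\]
\end{lemma}

\begin{proof}
Call the block matrix $Z$. Adding zero rows and columns does not change any of the norms, so we may assume that all blocks are square and of the same size. By polar decomposition there are unitary matrices $V_A,V_B,V_C$ with
\[
\Tr(V_AA)=\|A\|_1,\qquad\Tr(V_BB)=\|B\|_1,\qquad\Tr(V_CC)=\|C\|_1 .
\]
For real numbers $c,s$ with $c^2+s^2=1$, the matrix
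\[
Y:=\begin{pmatrix}V_A&0\\0&V_B\end{pmatrix}
\begin{pmatrix}c&-s\\s&c\end{pmatrix}
\begin{pmatrix}1&0\\0&V_B^*V_C\end{pmatrix}
=\begin{pmatrix}cV_A&-sV_AV_B^*V_C\\sV_B&cV_C\end{pmatrix}
\]
is unitary. In $\Tr(YZ)$, the upper right block of $Y$ is paired with the zero block of $Z$. Hence
\[
\|Z\|_1\ge\Tr(YZ)=c\big(\|A\|_1+\|C\|_1\big)+s\|B\|_1 ,
\]
and it remains to maximize over $c$ and $s$.
\end{proof}

\subsection{Hard-core states}

The hard-core subspace of the Fock space is $\cH_X=\bigotimes_{x\in X}\C^2$. It is invariant under each $b_x$, which acts there as the lowering operator in the factor $x$. Fix $t:X\to[0,\infty)$ and put $\cT=\sum_xt(x)n_x$. For $\Psi\in\cH_X$, define a linear map
\[
v_\Psi:\ell^2(X)\to\cH_X,\qquad v_\Psi\delta_x:=t(x)\,b_x\Psi .
\]

\begin{lemma}[Exclusion for hard-core vectors]\label{lem:hard}
For every $\Psi\in\cH_X$, not necessarily normalized,
\begin{equation}\label{eq:hard}
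\|v_\Psi\|_1\ge\|\cT\Psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X$ is empty, both sides vanish. Otherwise pick $z\in X$ and let $X'=X\setminus\{z\}$. Decompose $\cH_X=\cH_{X'}\oplus\cH_{X'}$ according to whether $z$ is empty or occupied, and write $\Psi=(\Psi_0,\Psi_1)$. Then
\[
b_z\Psi=(\Psi_1,0),\qquad b_x\Psi=(b_x\Psi_0,b_x\Psi_1)\quad\text{for }x\in X'.
\]
The zero in the first formula is the hard-core condition at $z$. With respect to $\ell^2(X)=\C\oplus\ell^2(X')$ we obtain
\[
v_\Psi=\begin{pmatrix}t(z)\Psi_1&v_{\Psi_0}\\0&v_{\Psi_1}\end{pmatrix}.
\]
Let $\cT'=\sum_{x\in X'}t(x)n_x$. Lemma~\ref{lem:block}, the induction hypothesis and the triangle inequality give
\begin{align*}
\|v_\Psi\|_1^2
&\ge\big(t(z)\|\Psi_1\|+\|\cT'\Psi_1\|\big)^2+\|\cT'\Psi_0\|^2\\
&\ge\|(t(z)+\cT')\Psi_1\|^2+\|\cT'\Psi_0\|^2=\|\cT\Psi\|^2 .\qedhere
\end{align*}
\end{proof}

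If $\Psi$ is normalized, then $v_\Psi^*v_\Psi$ is the transpose of $t\gamma t$, and $\|\cT\Psi\|\ge\langle\Psi,\cT\Psi\rangle$. Thus \eqref{eq:hard} implies
\begin{equation}\label{eq:purehard}
\Tr\sqrt{t\gamma t}\ge\sum_xt(x)\rho(x)
\end{equation}
for all pure hard-core states.

\subsection{Proof of the exclusion principle}

To treat general states, we split each site into many hard-core sites.

\begin{proof}[Proof of Theorem~\ref{thm:excl}]
The quantities $\gamma,\rho,g$ are expectations of operators that commute with $\cN$. We may therefore assume that the state commutes with $\cN$, so that it is a countable mixture of pure states with fixed particle numbers. The left side of \eqref{eq:excl} is continuous and concave in $(\gamma,g)$, and the right side is linear in $\rho$. Hence it suffices to consider a normalized vector $\Psi$ with $N$ particles.

Let $M\ge\max\{N,2\}$ and $X_M=X\times\{1,\dots,M\}$. For $0\le n\le M$, let $D_n\in(\C^2)^{\otimes M}$ be the normalized sum of all configurations with $n$ particles. Replacing the occupation vector $|n\rangle$ at each site by $D_n$ maps $\Psi$ to a normalized vector $\Psi_M\in\cH_{X_M}$. Let $\gamma_M$ be its one-body density matrix.

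We decompose
\[
\ell^2(X_M)=\mathcal S\oplus\bigoplus_{x\in X}\mathcal V_x ,
\]
where $\mathcal S$ is spanned by the vectors $s_x=M^{-1/2}\sum_a\delta_{(x,a)}$, and $\mathcal V_x$ consists of the functions on $\{x\}\times\{1,\dots,M\}$ with zero sum. The operator $\gamma_M$ commutes with the permutations of the $M$ copies of each site separately. This group acts trivially on $\mathcal S$, and the $\mathcal V_x$ are non-trivial, irreducible and pairwise inequivalent representations. By Schur's lemma,
\[
\gamma_M=\gamma_M^{\mathcal S}\oplus\bigoplus_{x\in X}\sigma_x\,1_{\mathcal V_x}
\]
for some numbers $\sigma_x\ge0$.

The annihilation operator of the mode $s_x$ acts by
\[
M^{-1/2}\sum_{a=1}^Mb_{(x,a)}\,D_n=\sqrt{n\Big(1-\frac{n-1}M\Big)}\;D_{n-1}.
\]
It follows that $\gamma_M^{\mathcal S}\to\gamma$ as $M\to\infty$, and that $\langle s_x,\gamma_Ms_x\rangle=\rho(x)-g(x)/M$. The expected number of particles on the copies of $x$ is $\rho(x)$, and $\dim\mathcal V_x=M-1$. Therefore
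\[
\sigma_x=\frac{g(x)}{M(M-1)} .
\]
Now apply \eqref{eq:purehard} to $\Psi_M$ with the weight $t(x,a)=t(x)$. This gives
\[
\Tr\sqrt{t\gamma_M^{\mathcal S}t}+\sqrt{\frac{M-1}M}\,\sum_xt(x)\sqrt{g(x)}\ \ge\ \sum_xt(x)\rho(x),
\]
and \eqref{eq:excl} follows as $M\to\infty$.
\end{proof}

\subsection{Passage to the continuum}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Tile $\R^d$ by cubes $Q$ of side $\eta\le1$, and let $P$ be the orthogonal projection onto the functions that are constant on each cube. The functions $\Psi_\eta=P^{\otimes N}\Psi$ are supported in a fixed bounded set and converge uniformly to $\Psi$ as $\eta\to0$. Define $\gamma_\eta$ and $\rho_\eta^{(2)}$ from $\Psi_\eta$, without normalizing it.

We regard $\Psi_\eta$ as a bosonic vector on a finite set of cubes, with the orbitals $|Q|^{-1/2}1_Q$ as sites. For $x\in Q$ we have
\[
\langle\Psi_\eta,n_Q(n_Q-1)\Psi_\eta\rangle=|Q|^2\rho_\eta^{(2)}(x,x).
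\]
Theorem~\ref{thm:excl} with $t=1$, applied to $\Psi_\eta/\|\Psi_\eta\|$, therefore reads
\[
\Tr\sqrt{\gamma_\eta}+\int_{\R^d}\sqrt{\rho_\eta^{(2)}(x,x)}\,dx\ \ge\ N\|\Psi_\eta\| .
\]
Since $\gamma_\eta\le P\gamma P$, the min-max principle gives $\Tr\sqrt{\gamma_\eta}\le\Tr\sqrt\gamma$. The other two terms converge as $\eta\to0$ by uniform convergence.
\end{proof}

\section{Construction of states with prescribed occupation numbers}\label{sec:conv}

The idea is to realize each large eigenvalue as a condensate, and to let the small eigenvalues account for its depletion.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
{\bf Step 1.} Let $k\ge0$ be the number of indices with $\lambda_i>16$. For these indices $\sqrt{\lambda_i}<\lambda_i/4$, so the hypothesis gives
\begin{equation}\label{eq:supply}
\frac34\sum_{i\le k}\lambda_i\le\sum_{i\le k}\big(\lambda_i-\sqrt{\lambda_i}\big)\le\sum_{j>k}\sqrt{\lambda_j}.
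\end{equation}
We choose disjoint sets $B_1,\dots,B_k\subset\{k+1,\dots,n\}$ with
\begin{equation}\label{eq:blocks}
\frac{\lambda_i}2\le\sum_{j\in B_i}\sqrt{\lambda_j}\le\frac{3\lambda_i}4 .
\end{equation}
To form $B_i$, add unused indices until the lower bound holds. The upper bound then holds too, because each term is at most $4<\lambda_i/4$. By \eqref{eq:supply}, enough unused indices remain at every stage.

\smallskip\noindent
{\bf Step 2.} For $j>k$ put $r_j=\sqrt{\lambda_j}/8\le1/2$. For each $i\le k$, take sites labelled by $B_i$, in the product state
\[
\bigotimes_{j\in B_i}\Big(\sqrt{1-r_j}\,|0\rangle+e^{i\theta}\sqrt{r_j}\,|1\rangle\Big),
\]
and average over $\theta\in[0,2\pi]$, independently for different blocks. In addition, for each $j\in\{k+1,\dots,n\}$ take one new site, occupied independently with probability $r_j^2$. The resulting hard-core state lives on at most $2n$ sites and commutes with $\cN$. Its one-body density matrix is
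\[
\gamma=\bigoplus_{i\le k}\Big(|\varphi_i\rangle\langle\varphi_i|+\diag(r_j^2)_{j\in B_i}\Big)\ \oplus\ \diag(r_j^2)_{j>k},
\qquad\varphi_i(j)=\sqrt{r_j(1-r_j)} .
\]

\smallskip\noindent
{\bf Step 3.} By \eqref{eq:blocks} we have $\lambda_i/32\le\|\varphi_i\|^2\le3\lambda_i/32$. Since $r_j^2\le1/4$, the largest eigenvalue of the $i$-th block lies in $[\lambda_i/32,\lambda_i]$. By interlacing for rank-one perturbations, its $(l+1)$-th eigenvalue is at most the $l$-th largest of the numbers $r_j^2=\lambda_j/64$ with $j\in B_i$.

The spectrum of $\gamma$ thus consists of two lists. The first contains one number in $[\lambda_j/64,\lambda_j]$ for each $j\le n$, which shows that $\mu_j\ge\lambda_j/64$. The members of the second list are bounded by numbers $\lambda_j$ with pairwise distinct indices $j$. Consequently at most $2(j-1)$ eigenvalues of $\gamma$ exceed $\lambda_j$, that is, $\mu_{2j-1}\le\lambda_j$.
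\end{proof}

\section{Energy inequalities}\label{sec:energy}

\subsection{Proof of the Lieb-Thirring type inequality}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
For any $t\ge0$, H\"older's inequality for Schatten norms gives
\begin{align*}
\Tr\sqrt{t\gamma t}=\|\gamma^{1/2}t\|_1
&\le\|\gamma^{1/2}h^{1/2}\|_2\,\|h^{-1/2}t\|_2\\
&=\big(\Tr h\gamma\big)^{1/2}\Big(\sum_xt(x)^2h^{-1}(x,x)\Big)^{1/2}.
\end{align*}
For the second term in \eqref{eq:excl} we use
\[
\sum_xt(x)\sqrt{g(x)}\le\Big(\frac12\sum_xU(x)g(x)\Big)^{1/2}\Big(\sum_x\frac{2t(x)^2}{U(x)}\Big)^{1/2}.
\]
Put $w(x)=h^{-1}(x,x)+2/U(x)$. Theorem~\ref{thm:excl} and the Cauchy-Schwarz inequality in $\R^2$ now yield
\[
\sum_xt(x)\rho(x)\le\mathcal E^{1/2}\Big(\sum_xt(x)^2w(x)\Big)^{1/2}.
\]
The choice $t=\rho/w$ gives \eqref{eq:LT}.
\end{proof}

\subsection{The dilute gas}

For $\eta>0$ let
\[
G_{\eta,L}:=\frac1{L^d}\sum_k\frac1{\eps(k)+\eta},\qquad
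G_\eta:=\int\frac1{\eps(k)+\eta}\,\frac{dk}{(2\pi)^d},
\]
where the sum runs over the $L^d$ momenta of the torus. Since $\eps$ is continuous, $G_{\eta,L}\to G_\eta$ as $L\to\infty$. By monotone convergence, $G_\eta\to G$ as $\eta\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:dilute}]
Apply Theorem~\ref{thm:LT} to $h+\eta$, whose inverse has the constant diagonal $G_{\eta,L}$. Using $\sum_x\rho(x)^2\ge\bar\rho^{\,2}L^d$, we find
\[
e_L(\bar\rho)\ge\frac{\bar\rho^{\,2}}{G_{\eta,L}+2/U}-\eta\bar\rho .
\]
Letting first $L\to\infty$ and then $\eta\to0$ proves \eqref{eq:lower}. Combined with Lemma~\ref{lem:upper} below, in which we let first $\bar\rho\to0$ and then $\eta\to0$, this proves \eqref{eq:limit}.
\end{proof}

\subsection{Comparison with fermions}

\begin{proof}[Proof of Theorem~\ref{thm:fermi}]
Consider any state of $N$ hard-core bosons. The $\eps_j$ increase and the $\lambda_j$ decrease, so von Neumann's trace inequality gives $\Tr(h\gamma)\ge\sum_j\eps_j\lambda_j$. By \eqref{eq:tail} and the Cauchy-Schwarz inequality,
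\[
(N-\sqrt{kN})^2\le\Big(\sum_{j>k}\sqrt{\lambda_j}\Big)^2\le\Big(\sum_{j>k}\eps_j\lambda_j\Big)\Big(\sum_{j>k}\eps_j^{-1}\Big).
\]
This proves \eqref{eq:fermi}.

The second assertion is trivial for $N=1$, where $E_1^{\rm F}=0$. For $N\ge2$ take $k=\lfloor N/2\rfloor$. Then $N-\sqrt{kN}\ge(1-2^{-1/2})N$, and since $\alpha>1$,
\[
\sum_{j>k}\eps_j^{-1}\le\kappa^{-1}\sum_{l\ge k}l^{-\alpha}\le C_\alpha\kappa^{-1}N^{1-\alpha}.
\]
Hence $E_N^{\rm B}\ge c_\alpha\kappa N^{1+\alpha}$, whereas $E_N^{\rm F}\le K\kappa N^{1+\alpha}$.
\end{proof}

\appendix

\section{Upper bound for the dilute gas}\label{app:upper}

The matching upper bound comes from a standard Bogoliubov trial state, as in \cite{ESY}. We include the computation to show that it needs no sign condition on the hopping.

\begin{lemma}\label{lem:upper}
Let $U<\infty$, $\eps(k)=\eps(-k)$ and $\eps(0)=0$. For each $\eta>0$ there is a constant $C$ such that, for all sufficiently small $\bar\rho$,
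\[
\limsup_{L\to\infty}e_L(\bar\rho)\le\frac{\bar\rho^{\,2}}{G_\eta+2/U}+C\bar\rho^{\,3}.
\]
\end{lemma}

\begin{proof}
Put $\theta=(G_{\eta,L}+2/U)^{-1}\le U/2$ and
\[
a(k):=-\frac{\theta\bar\rho}{\eps(k)+\eta}.
\]
The function $a$ is real and even. Hence there is a translation-invariant squeezed vacuum whose momentum modes satisfy $\langle b_kb_{-k}\rangle=a(k)$ and $\langle b_k^*b_k\rangle=\nu(k)$, where $\nu\ge0$ solves $\nu(\nu+1)=a^2$. In particular $\nu\le a^2$, and the density of this state is
\[
\bar\nu:=L^{-d}\sum_k\nu(k)\le\Big(\frac{U\bar\rho}{2\eta}\Big)^2 .
\]
For small $\bar\rho$ we have $\rho_0:=\bar\rho-\bar\nu\ge0$. Shifting every $b_x$ by $\sqrt{\rho_0}$ then gives a state of density $\bar\rho$.

Since $\eps(0)=0$, its kinetic energy per site is
\[
L^{-d}\sum_k\eps(k)\nu(k)\le\theta^2\bar\rho^{\,2}\,G_{\eta,L}.
\]
By Wick's theorem and $L^{-d}\sum_ka(k)=-\theta\bar\rho\,G_{\eta,L}$,
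\[
g(x)=\big(\rho_0-\theta\bar\rho\,G_{\eta,L}\big)^2+4\rho_0\bar\nu+2\bar\nu^2
=\bar\rho^{\,2}\big(1-\theta G_{\eta,L}\big)^2+O(\bar\rho^{\,3}),
\]
uniformly in $L$. Finally, $1-\theta G_{\eta,L}=2\theta/U$, so that
\[
e_L(\bar\rho)\le\theta^2\bar\rho^{\,2}\Big(G_{\eta,L}+\frac2U\Big)+C\bar\rho^{\,3}=\theta\bar\rho^{\,2}+C\bar\rho^{\,3}.
\]
The lemma follows as $L\to\infty$.
\end{proof}

\end{document}
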